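# A short uniform proof of the counting criterion for simple-minded systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Liu, Ye and Zhang proved that the simple-minded systems over a representation-finite self-injective algebra are the Nakayama-stable orthogonal systems with as many members as there are simple modules. We give a short proof of both implications, without case distinctions. We lift the system to the derived category of a Dynkin quiver. One period of the lift is an exceptional sequence, and the cardinality condition says that this sequence is complete.

## 1. Introduction

Let $k$ be an algebraically closed field. Let $A\not\cong k$ be a finite-dimensional, basic, connected, representation-finite self-injective $k$-algebra. Write $\mathcal T=A\text{-}\underline{\mathrm{mod}}$ for its stable module category, $\nu$ for the Nakayama functor, and $s(A)$ for the number of simple modules. Objects are always counted up to isomorphism.

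A set $\mathcal S$ of objects of a triangulated $k$-category is an *orthogonal system* if $\operatorname{End}(S)=k$ for all $S\in\mathcal S$, and $\operatorname{Hom}(S,S')=0$ for distinct $S,S'\in\mathcal S$. Let $\mathcal F(\mathcal S)$ be the smallest extension-closed class containing $\mathcal S$ and $0$. An orthogonal system in $\mathcal T$ is a *simple-minded system* (sms) if $\mathcal F(\mathcal S)=\mathcal T$.

**Theorem** ([GLYZ, Theorem 1.1]). *A family $\mathcal S$ of objects of $\mathcal T$ is an sms if and only if*

1. *$\mathcal S$ is an orthogonal system,*
2. *$|\mathcal S|=s(A)$, and*
3. *$\nu\mathcal S=\mathcal S$.*

### Previous work

The proof in [GLYZ] takes necessity from the lifting theorem of Chan, Koenig and Liu [CKL]. That theorem realizes every sms through a derived equivalence, and it rests on the classification of these algebras.

For sufficiency, [GLYZ] uses covering theory, torsion pairs, Asashiba's list of types, and explicit descriptions of the morphism spaces in types $A$ and $D$. After three preparatory lemmas it treats four cases: Nakayama algebras, type $(D_{3m},s/3,1)$, the other standard algebras, and the non-standard algebras. The third case uses the lifting theorem again. I know of no other proof; the recent paper [Z] quotes the theorem from [GLYZ].

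Several related results already have uniform proofs.

- Koenig and Liu [KL, Theorem 5.6] replaced generation by a Hom-vanishing condition.
- Jin [J] proved that configurations are Nakayama-stable.
- A Nakayama-stable orthogonal system with zero two-sided perpendicular category is an sms [GLYZ, Corollary 3.9]. This uses a lemma of Dugas [D].
- Coelho Simões [CS, §§2–3] showed that maximal Hom-free sets in $D^b(kQ)/\tau[2]$, for $Q$ Dynkin, have $|Q_0|$ elements. Her proof is an induction that identifies perpendicular categories with smaller orbit categories. She also ordered these sets into exceptional sequences; see also [BRT, §8.3].

### What is new

The contribution is the proof, which has three steps.

- Proposition 1 obtains the first three results above, for $\mathcal T$, from a single construction: the cone of an evaluation map.
- Proposition 2 proves the form of Coelho Simões's count that we need. The idea of using exceptional sequences comes from [CS, BRT]. Here one inequality on heights replaces the reduction to smaller quivers.
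- A double count of orbits joins the two propositions and gives necessity and sufficiency together.

None of the results on simple-minded systems or configurations listed above is assumed. Beyond basic Auslander–Reiten theory, the only input is the classical covering of $\mathcal T$ by a Dynkin mesh category, which is also the starting point of [GLYZ], together with Happel's description of that category. We do not use the list of types, the lifting theorem, torsion pair theory, tables of morphism spaces, or standardness. The separate extension result [GLYZ, Theorem 1.2] is neither used nor reproved.

## 2. Background

For a set of objects $\mathcal S$, put
$$\mathcal S^\perp=\{Y:\operatorname{Hom}(\mathcal S,Y)=0\},\qquad {}^\perp\mathcal S=\{Y:\operatorname{Hom}(Y,\mathcal S)=0\}.$$
Both classes are closed under direct summands. For a Dynkin quiver $Q$, write $\mathcal D=D^b(kQ\text{-mod})$.

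**Serre duality** ([H, Chapter I], [RV, §I]). The categories $\mathcal T$ and $\mathcal D$ are Hom-finite, Krull–Schmidt and triangulated. Each has a Serre functor $\mathbb S$, with $\mathbb SX\cong(\tau X)[1]$, where $\tau$ is the Auslander–Reiten translation. In $\mathcal T$ we have $\nu X\cong(\mathbb SX)[1]$, and in $\mathcal D$ we define the autoequivalence $\nu$ by this formula. In both categories there are therefore natural isomorphisms
$$\operatorname{Hom}(X,Y)^*\cong\operatorname{Hom}(Y,\mathbb SX)\cong\operatorname{Hom}(Y[1],\nu X).\tag{1}$$
The Serre pairing factors through composition. So for each nonzero $u:X\to Y$ there is a map $v:Y\to\mathbb SX$ with $vu\ne0$.

**Happel's theorem** ([H, I.5.6]). The Auslander–Reiten quiver of $\mathcal D$ is $\mathbb ZQ$, and the category $\operatorname{ind}\mathcal D$ of indecomposables is equivalent to the mesh category $k(\mathbb ZQ)$. We identify the two, and call the indecomposables of $\mathcal D$ *vertices*.

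**Riedtmann's covering theorem** ([R]; see also [A, §§2.2, 4, 5.1]). There are a Dynkin quiver $Q$ and an automorphism $\gamma$ of the translation quiver $\mathbb ZQ$ such that the stable Auslander–Reiten quiver of $A$ is $\mathbb ZQ/\langle\gamma\rangle$. The quotient map on vertices extends to a $k$-linear functor $F:k(\mathbb ZQ)\to\operatorname{ind}\mathcal T$ that induces bijections
$$\bigoplus_{Fy=Y}\operatorname{Hom}(x,y)\xrightarrow{\ \sim\ }\operatorname{Hom}_{\mathcal T}(Fx,Y)\tag{2}$$
for every vertex $x$ and every indecomposable $Y\in\mathcal T$.

Thus, on objects, $F$ is surjective, commutes with $\tau$, and has the $\gamma$-orbits as its fibres. This holds whether or not $A$ is standard. We do not assume that $F$ preserves triangles.

## 3. Generation in the stable category

**Proposition 1.** *For an orthogonal system $\mathcal S$ in $\mathcal T$, the following are equivalent:*

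- (a) *$\mathcal S$ is an sms;*
- (b) *$\mathcal S^\perp=0$;*
- (c) *$\nu\mathcal S=\mathcal S$ and ${}^\perp\mathcal S\cap\mathcal S^\perp=0$.*

*Proof.* The set $\mathcal S$ is finite, since its members are indecomposable. By (1), condition (b) is equivalent to ${}^\perp(\nu\mathcal S)=0$.

Starting from any object $Y_0$, form triangles
$$X_i\xrightarrow{e_i}Y_i\xrightarrow{g_i}Y_{i+1}\longrightarrow X_i[1],\qquad X_i=\bigoplus_{S\in\mathcal S}\operatorname{Hom}(S,Y_i)\otimes_kS,$$
where $e_i$ is evaluation. By orthogonality, $\operatorname{Hom}(S,e_i)$ is bijective for every $S\in\mathcal S$. This has two consequences; the first is a variant of [D, Lemma 4.7].

**(I)** *For $S\in\mathcal S$, the map $\operatorname{Hom}(g_i,\nu S)$ is injective.*

Indeed, consider the exact sequence
$$\operatorname{Hom}(Y_i[1],\nu S)\to\operatorname{Hom}(X_i[1],\nu S)\to\operatorname{Hom}(Y_{i+1},\nu S)\to\operatorname{Hom}(Y_i,\nu S).$$
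By (1), its first map is, up to sign, dual to $\operatorname{Hom}(S,e_i)$. So the first map is surjective and the last is injective.

**(II)** *If no $Y_i$ has a nonzero summand in $\mathcal S^\perp$, then $g_{N-1}\cdots g_0=0$ for some $N$.*

Indeed, $\operatorname{Hom}(S,g_i)=0$ for all $S\in\mathcal S$. If $g_i$ had an invertible component $Z\to Z'$ between indecomposable summands, then $Z$ would lie in $\mathcal S^\perp$. So every $g_i$ lies in the radical of $\mathcal T$. This radical is nilpotent, because $\mathcal T$ is Hom-finite with finitely many indecomposables.

(a)⇒(b). If $Y\in\mathcal S^\perp$, then $\operatorname{Hom}(\mathcal F(\mathcal S),Y)=0$. Hence $\operatorname{End}(Y)=0$.

(b)⇒(a). Let $Y_0$ be arbitrary. By (II), some composite $Y_0\to Y_N$ is zero. By (I), it induces an injection on $\operatorname{Hom}(-,\nu S)$ for every $S\in\mathcal S$. Hence $Y_N\in{}^\perp(\nu\mathcal S)=0$. The triangles now show in turn that $Y_{N-1},\dots,Y_0$ lie in $\mathcal F(\mathcal S)$.

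(b)⇒(c). Only $\nu\mathcal S=\mathcal S$ needs proof. Let $S_0\in\mathcal S$ and take $Y_0=\nu S_0$. Then $e_0\neq0$ by (b). Suppose $u:Y_1\to\nu S$ is nonzero, with $S\in\mathcal S$. By (I), the map $ug_0:\nu S_0\to\nu S$ is nonzero, so it is invertible by orthogonality. This contradicts $ug_0e_0=0$.

Thus $Y_1\in{}^\perp(\nu\mathcal S)=0$, and $\nu S_0\cong X_0$. Being indecomposable, $\nu S_0$ belongs to $\mathcal S$. Since $\mathcal S$ is finite, $\nu$ permutes it.

(c)⇒(b). Let $Y_0\in{}^\perp(\nu\mathcal S)={}^\perp\mathcal S$. By (I), every $Y_i$ lies in ${}^\perp\mathcal S$. So (II) applies, and $g_{N-1}\cdots g_0=0$ for some $N$. But $\operatorname{Hom}(Y_0,X_i)=0$, so every map $\operatorname{Hom}(Y_0,g_i)$ is injective. Hence $\mathrm{id}_{Y_0}=0$. ∎

## 4. Counting in the derived category

Let $n$ be the number of vertices of $Q$, so that $K_0(\mathcal D)\cong\mathbb Z^n$.

Since $Q$ is a tree, there is a function $p_0:Q_0\to\mathbb Z$ that increases by $1$ along each arrow. Define the *height* of a vertex $(a,v)$ of $\mathbb ZQ$ by $p(a,v)=2a+p_0(v)$. Arrows of $\mathbb ZQ$ raise the height by $1$, and $\tau$ lowers it by $2$. There are finitely many vertices of each height.

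Morphisms in the mesh category are linear combinations of paths. So every vertex has endomorphism ring $k$, and a nonzero map between distinct vertices strictly raises the height.

Every automorphism $\phi$ of the translation quiver $\mathbb ZQ$ changes all heights by the same constant, because $p\phi-p$ is constant along arrows and along $\tau$-orbits. Let $h$ be this constant for the shift $[1]$. (It is the Coxeter number, but we never need its value.) Then
$$p(x[1])=p(x)+h,\qquad p(\mathbb Sx)=p(x)+h-2,\qquad p(\nu x)=p(x)+2h-2.$$
If $\operatorname{Hom}(x,y)\ne0$, then also $\operatorname{Hom}(y,\mathbb Sx)\neq0$. Therefore, for vertices $x$ and $y$,
$$\operatorname{Hom}(x,y)\ne0\quad\Longrightarrow\quad 0\le p(y)-p(x)\le h-2.\tag{3}$$
In particular, $h\ge2$.

**Proposition 2.** *Let $\mathcal C$ be an orthogonal system in $\mathcal D$ with $\nu\mathcal C=\mathcal C$, and let $r$ be its number of $\nu$-orbits. Then:*

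- (a) *$r\le n$;*
- (b) *if $\mathcal C^\perp=0$, then $r=n$;*
- (c) *if $r=n$, then ${}^\perp\mathcal C\cap\mathcal C^\perp=0$.*

*Proof.* Each $\nu$-orbit has exactly one member with height in $[0,2h-2)$. List these members of $\mathcal C$ as $x_1,\dots,x_r$, in order of weakly increasing height. We claim that they form an exceptional sequence: for $i\le j$ and $t\in\mathbb Z$,
$$\operatorname{Hom}(x_i,x_j[t])=\begin{cases}k&\text{if }i=j\text{ and }t=0,\\0&\text{otherwise.}\end{cases}\tag{4}$$
We have $0\le p(x_j)-p(x_i)<2h-2$, so by (3) only $t=0$ and $t=-1$ can give a nonzero space. For $t=0$, the claim is orthogonality. For $t=-1$, formula (1) gives
$$\operatorname{Hom}(x_i,x_j[-1])^*\cong\operatorname{Hom}(x_j,\nu x_i).$$
This vanishes, because $\nu x_i\in\mathcal C$ has height at least $2h-2$ and so differs from $x_j$. This proves (4).

(a) The Euler form $\chi(x,y)=\sum_t(-1)^t\dim\operatorname{Hom}(x,y[t])$ is bilinear on $K_0(\mathcal D)$. By (4), the matrix $(\chi(x_i,x_j))$ is unitriangular. So the classes of $x_1,\dots,x_r$ are linearly independent, and $r\le n$.

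(b) Put $\mathcal E=\{x_i[t]:1\le i\le r,\ t\in\mathbb Z\}$. We first show that $\mathcal E^\perp=0$. Otherwise $\mathcal E^\perp$, which is closed under summands and shifts, contains a vertex $y$ with
$$h-2\le p(y)<2h-2.$$
As $\mathcal C^\perp=0$, some $x\in\mathcal C$ has $\operatorname{Hom}(x,y)\ne0$. By (3), we have $0\le p(x)<2h-2$. So $x$ is one of the $x_i$, a contradiction.

Now apply the usual mutation argument for exceptional sequences (compare [B]). Let $y_0\in\mathcal D$. For $i=1,\dots,r$, let $y_i$ be the cone of the evaluation map
$$\bigoplus_t\operatorname{Hom}(x_i[t],y_{i-1})\otimes_kx_i[t]\longrightarrow y_{i-1}.$$
The sum is finite by (3). By (4), this map induces a bijection on $\operatorname{Hom}(x_i[t],-)$ for every $t$, and its source receives no nonzero map from $x_j[t]$ with $j<i$. By induction, $\operatorname{Hom}(x_j[t],y_i)=0$ for all $j\le i$ and all $t$.

Thus $y_r\in\mathcal E^\perp=0$, so the class of $y_0$ lies in the span of the classes of the $x_i$. Since $y_0$ was arbitrary, $r\ge n$.

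(c) Suppose a vertex $y$ lies in ${}^\perp\mathcal C\cap\mathcal C^\perp$. Then so does its whole $\nu$-orbit. Distinct members of this orbit differ in height by at least $2h-2>h-2$, so by (3) there are no nonzero maps between them. Adding the orbit to $\mathcal C$ gives a $\nu$-stable orthogonal system with $r+1$ orbits. By (a), $r<n$. ∎

## 5. Proof of the theorem

Take $Q$, $\gamma$ and $F$ from the covering theorem.

**Step 1: $F$ commutes with $\nu$ on vertices.** In both categories $\nu=\mathbb S\tau^{-1}\mathbb S$ on indecomposables, and $F$ commutes with $\tau$. So it suffices to show that $F\mathbb Sx=\mathbb SFx$.

Choose a nonzero map $u:x\to\mathbb Sx$. By (2), $Fu\neq0$, so there is $v:F\mathbb Sx\to\mathbb SFx$ with $v\circ Fu\neq0$. By (2) again, $v$ is a sum of maps $F(v_y)$, where $v_y:\mathbb Sx\to y$ and $Fy=\mathbb SFx$. For some such $y$ we have $v_yu\ne0$. Then (3) gives $p(y)\le p(\mathbb Sx)$. Since $v_y\ne0$, this forces $y=\mathbb Sx$, as required.

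**Step 2: lifting.** Let $\mathcal S$ be a $\nu$-stable orthogonal system in $\mathcal T$, and put $\mathcal C=F^{-1}(\mathcal S)$. This set is $\gamma$-stable, and it is $\nu$-stable by Step 1. It is an orthogonal system, because for $x\in\mathcal C$ formula (2) gives
$$\sum_{y\in\mathcal C}\dim\operatorname{Hom}(x,y)=\sum_{S\in\mathcal S}\dim\operatorname{Hom}(Fx,S)=1.$$

By (2), $\operatorname{Hom}(Fx,Fy)$ vanishes exactly when all the spaces $\operatorname{Hom}(x,\gamma^jy)$ vanish. These are isomorphic to the spaces $\operatorname{Hom}(\gamma^{-j}x,y)$, since $\gamma$ acts on the mesh category. Hence, for every vertex $z$,
$$z\in{}^\perp\mathcal C\iff Fz\in{}^\perp\mathcal S,\qquad z\in\mathcal C^\perp\iff Fz\in\mathcal S^\perp.\tag{5}$$

Let $r$ be the number of $\nu$-orbits in $\mathcal C$. Propositions 1 and 2, together with (5) and the surjectivity of $F$, give
$$\begin{aligned}\mathcal S\text{ is an sms}&\ \Rightarrow\ \mathcal S^\perp=0\ \Rightarrow\ \mathcal C^\perp=0\ \Rightarrow\ r=n\\&\ \Rightarrow\ {}^\perp\mathcal C\cap\mathcal C^\perp=0\ \Rightarrow\ {}^\perp\mathcal S\cap\mathcal S^\perp=0\ \Rightarrow\ \mathcal S\text{ is an sms}.\end{aligned}$$
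So $\mathcal S$ is an sms if and only if $r=n$.

**Step 3: double counting.** The automorphism $\gamma$ changes heights by a constant $\ell$. It has finitely many orbits, so $\ell\neq0$. Replacing $\gamma$ by its inverse if necessary, assume $\ell>0$.

Count the members of $\mathcal C$ with height in $[0,\ell(2h-2))$. Each of the $r$ orbits of $\nu$ contributes $\ell$ members. Each of the $|\mathcal S|$ orbits of $\gamma$ contributes $2h-2$ members. Hence
$$r\ell=(2h-2)\,|\mathcal S|.$$
Put $c=n\ell/(2h-2)$, which does not depend on $\mathcal S$. By Step 2,
$$\text{a $\nu$-stable orthogonal system }\mathcal S\text{ in }\mathcal T\text{ is an sms}\iff|\mathcal S|=c.\tag{6}$$

**Step 4: the constant.** No simple $A$-module is projective, since it would also be injective and would split off a block $k$ of $A$. By Schur's lemma and the existence of composition series, the simple modules therefore form an sms.

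Every sms is $\nu$-stable by Proposition 1. Applying (6) to the simple modules gives $c=s(A)$. So every sms satisfies conditions 1–3 of the theorem. Conversely, by (6), every family satisfying conditions 1–3 is an sms. ∎
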